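\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\Q}{\mathbb Q}
\newcommand{\mm}{{\rm m}}\newcommand{\ii}{{\rm i}}
\newcommand{\jj}{\mathtt j}\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}\newcommand{\Om}{\Omega}\newcommand{\la}{\lambda}
\newcommand{\cI}{\mathcal I}\newcommand{\cO}{\mathcal O}
\newcommand{\bI}{\mathbf I}\newcommand{\sfc}{\mathsf c}

\title{\bf KAM theory for the Hamiltonian derivative wave equation\\ with an arbitrary nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} For every positive mass and every nonzero analytic nonlinearity, the Hamiltonian derivative wave equation on the circle has Cantor families of small, analytic, reducible invariant tori of every finite dimension. In the absence of quadratic terms, such families exist for all masses and all sets of at least two tangential sites if and only if the cubic term is present.\\[1mm]
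{\sc AMS subject classification}: 37K55, 35L05.

\section{Introduction}

KAM theory for Hamiltonian PDEs began with the work of Kuksin \cite{Ku} and Wayne \cite{Way} on semilinear equations. When the equation is fixed, the amplitudes are the only parameters, and the nonlinearity has to make the frequencies twist. For the semilinear wave equation P\"oschel \cite{Po2} obtained the twist from a cubic term. Odd nonlinearities of higher order were treated by Liang--You \cite{LY} for almost every mass, and the quintic one by Gao--Liu \cite{GL}. See also Wang \cite{Wa} for power nonlinearities in higher dimension.

Derivatives in the nonlinearity are a serious obstacle for wave equations, whose frequencies grow only linearly. Following Bourgain \cite{Bo} and Craig \cite{Cr}, Berti--Biasco--Procesi \cite{BBP} studied the Hamiltonian derivative wave equation (DNLW)
\begin{equation}\label{eq}
y_{tt}-y_{xx}+\mm y+f(Dy)=0,\qquad D:=\sqrt{-\partial_{xx}+\mm},\quad \mm>0,\quad x\in\T .
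\end{equation}
Their Theorem 1.1 provides Cantor families of reducible tori, for every mass and every set of $n\ge2$ tangential sites, when $f(s)=f_3s^3+O(s^5)$ with $f_3\ne0$. Reversible equations with a cubic leading term were then treated in \cite{BBP2}. Recently Xue \cite{Xue} constructed standing waves of quasi-linear equations, for almost every mass, under a twist condition on the quadratic and cubic terms.

In this paper we remove the hypothesis on the nonlinearity in \eqref{eq}. We allow any real analytic
\begin{equation}\label{f}
f(s)=\sum_{q\ge p}f_qs^q,\qquad p\ge2,\quad f_p\neq0 .
\end{equation}
Let $\la_j:=\sqrt{j^2+\mm}$. For a set $\cI=\{\jj_1,\dots,\jj_n\}\subset\Z$ of $n\geq1$ tangential sites put
$$
\jj:=(\jj_1,\dots,\jj_n),\qquad \bar\om:=(\la_{\jj_1},\dots,\la_{\jj_n}),\qquad V_\xi(\theta):=\sum_{i=1}^n\sqrt{2\xi_i}\cos\theta_i .
$$
The linear equation has the solutions $Dy=\e V_\xi(\bar\om t+\jj x)$, which lie on tori with actions $\e^2\xi$.

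\begin{definition}\label{def}
We call $\cI$ a {\em KAM set} if there are measurable sets $\mathcal C_\e\subset(0,1)^n$, whose measure tends to $1$ as $\e\to0$, with the following property. For $\xi\in\mathcal C_\e$, equation \eqref{eq} has an invariant torus with actions $\e^2\xi$ which carries a solution
\begin{equation}\label{sol}
Dy=V(\om t+\jj x),\qquad \sup|V-\e V_\xi|=o(\e),\qquad \om=\bar\om+o(1),
\end{equation}
uniformly in $\xi$, with $V:\T^n\to\R$ analytic and $\om$ Diophantine. Moreover, an analytic quasi-periodic linear change of variables, invertible on all Sobolev spaces, reduces the linearized equation to
\begin{equation}\label{red}
\dot\theta=TI,\qquad \dot I=0,\qquad \dot z_a=\ii\Om_az_a\quad(a\in\Z\setminus\cI),
\end{equation}
with a constant matrix $T$ and real $\Om_a$. In particular the Lyapunov exponents vanish.
\end{definition}

\begin{theorem}\label{main}
Let $f$ be as in \eqref{f}.
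\begin{itemize}
\item[(i)] For every $\mm>0$ and $n\ge1$, the proportion of vectors $\jj\in\Z^n\cap[-N,N]^n$ whose entries form a KAM set tends to $1$ as $N\to\infty$.
\item[(ii)] Let $\mm$ be transcendental over the field generated by the $f_q$, which excludes countably many masses. Then every $\cI$ with distinct $|\jj_1|,\dots,|\jj_n|$ is a KAM set. If $p=2$, every $\cI$ is a KAM set.
\item[(iii)] If $p=3$, then for every $\mm>0$ every $\cI$ with $n\ge2$ is a KAM set.
\end{itemize}
\end{theorem}

The theorem of \cite{BBP} corresponds to the case $f_4=0$ of (iii). One would like (iii) to hold for every $f$, but this is false.

\begin{theorem}\label{sharp}
If $p\ge4$, the masses for which some set of four positive sites is not a KAM set are dense in $(0,\infty)$. If $p\ge5$ is odd, $\{1,-1,2\}$ is not a KAM set for any mass. In both cases there is no family of quasi-periodic solutions \eqref{sol}, stable or not, with $\xi$ in a compact subset of $(0,1)^n$.
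\end{theorem}

Thus, when $f_2=0$, the conclusion of (iii) holds {\em if and only if} $f_3\ne0$. For $p\ge4$, the set of masses at which the first conclusion of (ii) fails is countable and dense. We do not decide whether exceptional masses occur for $p=2$, nor whether opposite sites must be excluded for even $p\geq4$. We also make no claim on the width of the analyticity strip of $V$.

\smallskip
The proof has to overcome three difficulties.

First, even powers in $f$ produce normal frequencies which are not of the form $\la_a+{\rm const}$ required by the abstract theorem of \cite{BBP}. We therefore prove another KAM theorem. As in \cite{BBP}, the second Melnikov conditions for large sites are reduced to first order ones by an asymptotic estimate of the frequencies. However, we propagate no quasi-T\"oplitz structure. At each step the estimate is read off the linearized PDE in the original variables (Lemma \ref{asym}), somewhat in the spirit of \cite{BBM}.

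Second, the term $f_4s^4$, left aside in \cite[Remark 7.1]{BBP}, cannot be removed by a Birkhoff step for all masses. For $\mm=16$, $\jj=(0,3)$ and $k=(-1,2)$ one has $k\cdot\bar\om=k\cdot\jj$, so that $k\cdot\bar\om+\la_a-\la_{a+6}\to0$ as $a\to+\infty$. Near $a\sim\e^{-1}$ the corrected divisors may then be as small as the terms they divide. We show that these resonances form small clusters, and we keep them in the normal form as Hermitian blocks, as in \cite{EK}, after a rotation of the kind used in \cite{El,PP}.

Third, for a given mass resonances cannot always be avoided by a choice of sites. For $\mm=1$, every $j$ satisfies $(4j^2+2)\la_j=\la_{4j^3+3j}+\la_{-j}$. We classify the resonances of typical sites by the linear independence of square roots, a tool also used in \cite{Wa}, and prove that the nonlinearity detunes all of them.

\smallskip
The material is arranged in the following way.
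\begin{itemize}
\item {\sc Section \ref{s2}} introduces the spaces and norms, and {\sc section \ref{s3}} states the KAM theorem.
\item {\sc Section \ref{s4}} contains the iteration, and {\sc section \ref{s5}} the frequency asymptotics and the measure estimate.
\item {\sc Section \ref{s6}} gives two criteria for KAM sets and proves Theorems \ref{main} and \ref{sharp}. Two elementary lemmata are proved in the Appendix.
\end{itemize}

\section{Functional setting}\label{s2}

Constants $C$ are independent of the small and large parameters, and exponents $c$ depend only on $n$. Integer vectors carry the $\ell^1$ norm, other vectors of $\mathbb C^n$ the sup norm. Integrals over tori are normalized.

Put $u=(Dy-\ii y_t)/\sqrt2=\sum u_je^{\ii jx}$, $\bar u=\sum\bar u_je^{-\ii jx}$ and $v=Dy=(u+\bar u)/\sqrt2$. Then \eqref{eq} reads $\dot u_j=\ii\partial_{\bar u_j}H$, where
$$
H=\Lambda+\int_\T F(v),\qquad \Lambda:=\sum_j\la_ju_j\bar u_j,\qquad F'=f,\quad F(0)=0 .
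$$
The actions of a torus are the integrals of $(2\pi)^{-1}{\rm Im}\sum\bar u_jdu_j$ over its basic cycles. They are preserved by Hamiltonian flows. We write $H_\e(u,\bar u):=\e^{-2}H(\e u,\e\bar u)$ and $\{F_1,F_2\}:=dF_1[X_{F_2}]$, where $X_{F_2}$ is the Hamiltonian vector field.

The phase space $E$ consists of the pairs $(u,\bar u)$ with finite norm $\sum\langle j\rangle(|u_j|+|\bar u_j|)$, where $\langle j\rangle:=1+|j|$. The nonlinear part of $X_H$ is analytic near $0\in E$. A multilinear map on $E$ is bounded as soon as it is bounded on normalized basis vectors. Hence the class of polynomials with bounded vector field is stable under multiplication of the coefficients by bounded factors. It is also stable under Poisson brackets.

Near a torus we use angles $\theta$, actions $I$ and normal variables $w=(z_a,\bar z_a)_{a\notin\cI}$, the latter with the norm of $E$. Set
$$
D(s,r):=\{|{\rm Im}\,\theta|<s,\ |I|<r^2,\ \|w\|<r\},\qquad
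|X|_{s,r}:=\sup_{D(s,r)}\Big(|X^\theta|+\frac{|X^I|}{r^2}+\frac{\|X^w\|}r\Big).
$$
For maps and their differentials, $\|\cdot\|$ refers to the unweighted norm $|\theta|+|I|+\|w\|$. The monomial $e^{\ii k\cdot\theta}I^\gamma z^\alpha\bar z^{\alpha'}$ has {\em degree} $2|\gamma|+|\alpha|+|\alpha'|$ and {\em index} $(k,l)$, where $l=\alpha-\alpha'$. Its bracket with $\om\cdot I+\sum\Om_az_a\bar z_a$ multiplies it by $\ii(k\cdot\om+l\cdot\Om)$.

Projections on one harmonic $k$, or on one degree, are averages and do not increase $|X_P|_{s,r}$. For a term of degree $q$ this norm is proportional to $r^{q-2}$. A {\em $K$-jet} is a Hamiltonian of degree $\le2$ with harmonics $|k|\le K$. We shall use the following fact:
\begin{equation}\label{mult}
\parbox{12.5cm}{if the monomials of a $K$-jet are multiplied by factors of modulus $\le1$ which depend only on their index, then $|X|_{s,r}$ grows at most by a factor $CK^{n+1}$.}
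\end{equation}
Indeed, for a single harmonic $X^w$ is given by a vector and a matrix, whose $\ell^1$ norms depend only on the moduli of the entries. The part of $r^{-2}X^I$ which contains $w$ is controlled by $|k|r^{-1}X^w$, and the other terms are multiplied by a scalar.

Given integer labels $\pi_a$, translations act by $\theta\mapsto\theta+\jj t$, $z_a\mapsto e^{\ii\pi_at}z_a$. All Hamiltonians below are real on real arguments and translation invariant, and additive constants are ignored. The relevant indices are
$$
\bI_\pi:=\Big\{(k,l):\ |l|\le2,\quad k\cdot\jj+l\cdot\pi=0,\quad \big(k,\textstyle\sum_al_a\big)\ne(0,0)\Big\}.
$$
For the standard labels $\pi_a=a$ we write $\bI$. In that case the last condition just means $(k,l)\ne0$.

\section{An abstract KAM theorem}\label{s3}

Let $K$ be large and let $\cO\subset\{\om\in\R^n:|\om-\bar\om|\le1\}$ be compact. Take labels with $\pi_a=a$ for $|a|>K$ and $|\pi_a|\le K$ otherwise, and call their level sets {\em blocks}. We consider a Hamiltonian $\mathcal N+P$ on $D(s,r)$, where $s=K^{-1/2}$ and $e^{-K}\le r\le1$, which is analytic in $\om$ in the complex $K^{-1}$-neighbourhood of $\cO$.

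\begin{description}
\item[(A1)] {\sc Normal form.} $\mathcal N=\om\cdot I+A(\om)z\cdot\bar z$, where $A$ is block diagonal, and Hermitian for real $\om$. The entries of $A-{\rm diag}(\la_a)$ are bounded by $K$.
\end{description}
We index the eigenvalues $\Om_a$ of each block, in increasing order, by the sites of that block.
\begin{description}
\item[(A2)] {\sc Non-resonance.} The block containing $a$ is $\mu_a$-Lipschitz on $\cO$ in the Euclidean operator norm, with $\mu_a\le K$. For $\om\in\cO$ and $(k,l)\in\bI_\pi$,
$$
|k|\le2\sum_a|l_a|\mu_a\quad\Longrightarrow\quad|k\cdot\om+l\cdot\Om|\ge K^{-1}.
$$
\item[(A3)] {\sc Relation to the PDE.} For $\om\in\cO$ one has $\mathcal N+P=H_\e\circ\Psi$, where $\Psi:D(s,r)\to E$ is a real analytic symplectic chart commuting with translations, and
$$
\|\Psi\|\le C_0,\qquad\|d\Psi\|\le K,\qquad \|\partial_{z_a}\Psi-(e^{\ii ax},0)\|\le\langle a\rangle/20\quad\text{for }|a|>K.
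$$
\end{description}

\begin{theorem}[KAM theorem]\label{kam}
There is $\tau_*=\tau_*(n)$ such that the following holds when $\e$ and $K^{-1}$ are small enough in terms of $f,\mm,\cI,C_0$. Assume {\rm(A1)--(A3)} and $|X_P|_{s,r}\le K^{-\tau_*}$. Then there is a compact set $\cO_\infty\subset\cO$ with
\begin{equation}\label{meas}
|\cO\setminus\cO_\infty|\le CK^{-1}
\end{equation}
such that, for $\om\in\cO_\infty$, the system $H_\e$ has an invariant torus. Its embedding is analytic, commutes with translations, is $K^{-1}$-close to $\Psi(\cdot,0,0)$ and has the same actions. Its frequency is Diophantine and $K^{-1}$-close to $\om$. The linearized equation is reducible as in Definition \ref{def}.
\end{theorem}

\section{Proof of the KAM Theorem \ref{kam}}\label{s4}

\subsection{KAM step}

This is the step of \cite{Po1}, with an extra term $R$ which is needed in section \ref{low}.

\begin{lemma}\label{step}
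Let $0<\sigma<s/2\leq1/2$, $r\le1$, $0<\eta<1/8$, and let $P^K$ be the $K$-jet of $P$. Suppose that two $K$-jets $\chi,\hat R$ satisfy $\{\chi,\mathcal N\}=P^K-\hat R$ and that, in the norm $|\cdot|_{s,r}$,
$$
|X_P|\le\delta,\qquad|X_R|,\,|X_{\hat R}|,\,|X_{P^K}|\le\rho,\qquad|X_\chi|\le\vartheta\le C^{-1}\sigma\eta^2 .
$$
Then the time-one map $\Phi$ of $\chi$ satisfies $(\mathcal N+R+P)\circ\Phi=\mathcal N+R+\hat R+P_+$, where
\begin{equation}\label{new}
|X_{P_+}|_{s-\sigma,\eta r}\le C\big(\eta\delta+\eta^{-2}\sigma^{-n}e^{-K\sigma/4}\delta+\eta^{-2}\sigma^{-1}\rho\vartheta\big).
\end{equation}
For $r\le r'\le2$, it maps $D(s-\sigma,(1-\sigma)r')$ into $D(s,r')$, and there $\|\Phi-{\rm id}\|,\|d\Phi-{\rm Id}\|\le C\vartheta/\sigma$.
\end{lemma}

\begin{proof}
The flow $\Phi^t$ maps $D(s-\sigma,\eta r)$ into $D(s-\sigma/2,2\eta r)$. By Cauchy's estimate its differential is close to the identity in the norm with weight $\eta r$. Taylor's formula gives
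$$
P_+=(P-P^K)\circ\Phi+\int_0^1\{R+tP^K+(1-t)\hat R,\chi\}\circ\Phi^t\,dt .
$$
The three terms in \eqref{new} bound the part of $P$ of degree $\ge3$, the harmonics $|k|>K$, and the bracket. The factor $\eta^{-2}$ accounts for the change of weight. Finally, $\chi$ has degree $\le2$, so $|X_\chi|_{s,r'}\le3\vartheta$ for all $r'\ge r$. This gives the last assertion.
\end{proof}

\subsection{KAM iteration}

We fix $\tau\ll\tau'\ll\tau_*$, in this order and depending only on $n$, with $\tau$ chosen in section \ref{s5}. Put
$$
K_\nu:=K^{(6/5)^\nu},\quad\delta_\nu:=K_\nu^{-\tau_*},\quad s_{\nu+1}:=s_\nu-K_\nu^{-2/3},\quad r_{\nu+1}:=\delta_\nu^{1/4}r_\nu,\quad h_{\nu+1}:=K_\nu^{-\tau'},
$$
starting from $s_0=s$, $r_0=r$, $h_0=K^{-1}$. For large $K$ we have $s_\nu>s/2$ and $r_\nu\ge r\delta_\nu^{5/4}\ge e^{-2K_\nu}$.

Assume that after $\nu$ steps we have a compact set $\cO_\nu$, with $\cO_0=\cO$, and a Hamiltonian
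$$
\mathcal N_\nu+P_\nu,\qquad \mathcal N_\nu=\om_\nu\cdot I+A_\nu z\cdot\bar z,\qquad|X_{P_\nu}|_{s_\nu,r_\nu}\le\delta_\nu,
$$
analytic in the $h_\nu$-neighbourhood of $\cO_\nu$. Assume also that, for $i<\nu$, step $i$ changed $\om_i$ and $A_i$ by $O(\delta_i)$ in the $h_i$-neighbourhood of $\cO_i$. By Cauchy's estimate this change has Lipschitz constant $O(\delta_i/h_i)$ on $\cO_i$. The Euclidean norm of a Hermitian matrix is bounded by any of its operator norms. Hence
\begin{equation}\label{lip}
\om_\nu-\om\ \text{ and }\ A_\nu-A\ \text{ have size and Lipschitz constant at most }K^{-3}\text{ on }\cO_\nu .
\end{equation}
Let $\Om^\nu_a$ be the eigenvalues of $A_\nu$, and let $\cO_{\nu+1}$ be the set of $\om\in\cO_\nu$ such that
\begin{align}
|k\cdot\om_\nu+l\cdot\Om^\nu|&\ge K_\nu^{-\tau}&&\text{for }(k,l)\in\bI_\pi,\ |k|\le K_\nu,\label{m1}\\
|k\cdot(\om_\nu+\varsigma\jj)|&\ge K_\nu^{-n-1}&&\text{for }0<|k|\le K_\nu,\ \varsigma=0,\pm1.\label{m2}
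\end{align}
Let $\hat R$ be the part of the $K_\nu$-jet of $P_\nu$ with $k=0$ and $\sum l_a=0$. By translation invariance it is a block diagonal normal form, of size $O(\delta_\nu)$.

For $\om\in\cO_{\nu+1}$ we diagonalize $A_\nu$ by a block unitary matrix. It acts only on $|a|\le K$, so it and its inverse have norm $\le K^c$. By \eqref{m1} and \eqref{mult}, the operator $\{\cdot,\mathcal N_\nu\}$ has an inverse of norm $\le K_\nu^{\tau+c}$ on the $K_\nu$-jets with indices in $\bI_\pi$. Its derivative in $\om$ has norm $\le K_\nu^c$. By a Neumann series, the bound on the inverse extends to the $h_{\nu+1}$-neighbourhood of $\cO_{\nu+1}$.

We apply Lemma \ref{step} with $R=0$, $\eta=\delta_\nu^{1/4}$, $\sigma=K_\nu^{-2/3}$, $\rho=K_\nu^c\delta_\nu$ and $\vartheta=K_\nu^{\tau+c}\delta_\nu$. The new perturbation is bounded by $C\delta_\nu^{5/4}\le\delta_{\nu+1}$, which completes the induction.

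The composition $\Phi^\nu$ of the first $\nu$ maps is defined on $D(s/2,r/2)$, satisfies
\begin{equation}\label{close}
\|\Phi^\nu-{\rm id}\|,\ \|d\Phi^\nu-{\rm Id}\|\le K^{-3},
\end{equation}
and converges there for $\om\in\cO_\infty:=\bigcap\cO_\nu$. The limit Hamiltonian is $\mathcal N_\infty$ plus terms of degree $\ge3$, so $\{I=0,w=0\}$ is invariant. The limit frequencies satisfy \eqref{m1}--\eqref{m2} for every $\nu$, with halved right-hand sides. Thus all the divisors are bounded below by a constant times a negative power of $\langle k\rangle$.

The linearized system is $\dot\theta=TI+Sw$, $\dot I=0$, $\dot z=\ii A_\infty z+S'I$, where $T,S,S'$ are analytic functions of $\om_\infty t$. It is triangular. Using the divisors with $|l|\le1$ we remove $S'$, then $S$, then the oscillating part of $T$. Diagonalizing $A_\infty$ we reach \eqref{red}. The conjugacy and its inverse are analytic in $\theta$ and commute with translations. Hence their entries between the modes $a$ and $j$ decay exponentially in $||a|-|j||$, and they are bounded on all Sobolev spaces. It remains to prove \eqref{meas}.

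\section{Measure estimates}\label{s5}

\begin{lemma}[Frequency asymptotics]\label{asym}
There is $c_0=c_0(n)$, independent of $\tau,\tau',\tau_*$, such that for $\om\in\cO_\nu$, $ab>0$ and $|a|,|b|\ge J\ge K_\nu^2$,
$$
\big|(\Om^\nu_a-|a|)-(\Om^\nu_b-|b|)\big|\le K_\nu^{c_0}(J^{-1}+\delta_\nu).
$$
\end{lemma}

\begin{proof}
In this proof $O(\cdot)$ hides factors $K_\nu^c$. The map $\Psi_\nu:=\Psi\circ\Phi^\nu$ is symplectic. Therefore $d\Psi_\nu[X_{\mathcal N_\nu}+X_{P_\nu}]=X_{H_\e}\circ\Psi_\nu$, coordinate by coordinate, wherever $w$ has finite support. We differentiate in $z_a$ at $(\theta,0,0)$. The function $\phi(\theta):=\partial_{z_a}\Psi_\nu(\theta,0,0)$ satisfies
\begin{equation}\label{floq}
\om_\nu\cdot\partial_\theta\phi+\ii\Om^\nu_a\phi=dX_{H_\e}(\Psi_\nu(\theta,0,0))\phi-\mathsf e,\qquad\mathsf e:=\partial_{z_a}\big(d\Psi_\nu[X_{P_\nu}]\big)(\theta,0,0).
\end{equation}

We claim that $\|\mathsf e\|=O(\langle a\rangle\delta_\nu)$ for $|{\rm Im}\,\theta|<s/4$. Write $\Psi_\nu=\Psi_\nu(\theta,0,0)+\tilde\Psi$. Since $\|d\Psi_\nu\|\le2K$, we have $\tilde\Psi=O(r_\nu)$ on $D(s/2,r_\nu/2)$. Hence $d\tilde\Psi[X_{P_\nu}]=O(r_\nu\delta_\nu)$ on $D(s/4,r_\nu/4)$, and its $z_a$-derivative is $O(\langle a\rangle\delta_\nu)$. The other contribution to $\mathsf e$ is $\partial_\theta\Psi_\nu\cdot\partial_{z_a}\partial_IP_\nu$. Here $\partial_{z_a}\partial_IP_\nu(\theta,0,0)=O(\langle a\rangle\delta_\nu/r_\nu)$ for $|{\rm Im}\,\theta|<s/2$, and this function has only harmonics with $k\cdot\jj=-a$. On the smaller strip we therefore gain a factor $e^{-s|a|/C}\le r_\nu$. The claim follows.

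By translation invariance, the two components of $\phi(\theta)$ are functions of $x$ of the form $e^{\ii ax}g_a^\pm(\theta+\jj x)$. The harmonic $k$ of $g^\pm_a$ sits at the spatial frequency $a+k\cdot\jj$, and $\langle a\rangle\le C\langle k\rangle\langle a+k\cdot\jj\rangle$. By (A3) and \eqref{close} we have $\|\phi-(e^{\ii ax},0)\|\le\langle a\rangle/16$. Thus
\begin{equation}\label{g}
|\hat g_a^\pm(k)|\le C\langle k\rangle e^{-s|k|/4},\qquad\|g_a^+-1\|_{L^2(\T^n)}\le1/4 .
\end{equation}
For the second bound, the spatial frequencies of modulus $\ge|a|/2$ contribute at most $1/8$, and the others are negligible by the first bound. In the same way, $\mathsf e$ corresponds to two functions on $\T^n$ with $L^2$ norm $O(\delta_\nu)$.

The $v$-component of $\Psi_\nu(\theta,0,0)$ has the form $W(\theta+\jj x)$, and $q:=\frac12f'(\e W)$ is real and bounded. Up to errors $O(\delta_\nu)$ in $\ell^2$, equation \eqref{floq} reads
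$$
(k\cdot\om_\nu+\Om_a^\nu\mp\la_{a+k\cdot\jj})\,\hat g_a^\pm(k)=\pm\big[q(g_a^++g_a^-)\big]^{\wedge}(k).
$$
Since $\Om^\nu_a+\la_a\ge|a|$, the lower sign and \eqref{g} give $\|g_a^-\|_{L^2}=O(J^{-1})$. Let $\varsigma$ be the sign of $a$. For every $h$ we have $|\la_{a+h}-|a|-\varsigma h|\le C\langle h\rangle^2/|a|$. Hence the upper sign gives, in $L^2$,
$$
\mathcal Tg_a^+=(\Om_a^\nu-|a|)g_a^++O(J^{-1}+\delta_\nu),\qquad\mathcal T:=q+\ii(\om_\nu-\varsigma\jj)\cdot\partial_\theta .
$$
The operator $\mathcal T$ is symmetric, and it is the same for $a$ and $b$. By \eqref{g}, $|(g_a^+,g_b^+)_{L^2}|\ge7/16$. The lemma follows from $(\mathcal Tg_a^+,g_b^+)=(g_a^+,\mathcal Tg_b^+)$.
\end{proof}

\begin{proof}[Proof of \eqref{meas}]
We use Fubini's theorem along the direction $({\rm sign}\,k_i)_i$. By \eqref{lip}, condition \eqref{m2} removes a measure $\le CK_\nu^{-1}$. Assume \eqref{m2} and put $J:=K_\nu^{n+c_0+2}$.

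Consider an index in \eqref{m1} which involves a site with $|a|>2J$. By conservation of momentum, up to sign $l=e_a\pm e_b$ with $|b|\ge J$. For $l=e_a+e_b$ the divisor is larger than $1$. For $l=e_a-e_b$ we have $k\ne0$, $ab>0$ and $|a|-|b|=\pm k\cdot\jj$. So \eqref{m1} follows from \eqref{m2} and Lemma \ref{asym}.

There remain at most $CK_\nu^nJ^2$ indices. If $|k|\le2\sum|l_a|\mu_a$, then \eqref{m1} follows from (A2) and \eqref{lip}. Otherwise, by Weyl's inequality and \eqref{lip}, the divisor increases at a rate $\ge1/4$ in the chosen direction, and \eqref{m1} removes a measure $\le CK_\nu^{-\tau}$. With $\tau:=3n+2c_0+5$ we get $|\cO_\nu\setminus\cO_{\nu+1}|\le CK_\nu^{-1}$, and we sum over $\nu$.
\end{proof}

\section{Application to DNLW}\label{s6}

\subsection{The partial Birkhoff normal form}

Let $d\geq2$ be the least integer such that $f_{2d-1}\ne0$ or $d=p$. Put $\beta:=f_p^2$ if $d=p$, in which case $p$ is even. Otherwise put $\beta:=0$ and omit the terms containing $\beta$ below. Let $c_q(k)\ge0$ be the Fourier coefficients of $V_\xi^q$, and set
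$$
G(\nu,h):=\frac{\la_h}{\la_h^2-\nu^2},\qquad G_k:=G(k\cdot\bar\om,k\cdot\jj).
$$
The twist will come from the homogeneous polynomial of degree $d$
\begin{equation}\label{Z}
Z(\xi):=\frac{f_{2d-1}}{2d}\int V_\xi^{2d}-\frac\beta2\sum_kG_k\,c_p(k)^2 .
\end{equation}
For $a\notin\cI$, form the same polynomial for the sites $\cI\cup\{a\}$, and let $B_a(\xi)$ be its derivative in $\xi_a$ at $\xi_a=0$. Expanding the powers of $V_\xi+\sqrt{2\xi_a}\cos\theta_a$ we find
\begin{equation}\label{B}
\begin{split}
B_a={}&\frac{(2d-1)f_{2d-1}}2\int V_\xi^{2d-2}-\beta\binom p2\sum_kG_k\,c_p(k)c_{p-2}(k)\\
&-\frac{\beta p^2}2\sum_kG(k\cdot\bar\om+\la_a,k\cdot\jj+a)\,c_{p-1}(k)^2 .
\end{split}
\end{equation}
Put $\Delta_{k,l}:=k\cdot\bar\om+l\cdot\la$, and call $(k,l)\in\bI$ {\em resonant} if $\Delta_{k,l}=0$. This forces $k\ne0$. Fix an integer $M>1+6(d-1)(n+1)\tau_*$, independently of the sites. We consider four conditions.
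\begin{description}
\item[(N1)] $k\cdot\bar\om\ne\pm k\cdot\jj$ for all $k\ne0$.
\item[(N2)] There is no resonant index with $|k|\le M$.
\item[(N3)] $\det Z''\not\equiv0$.
\item[(N4)] $k\cdot\nabla Z+l\cdot B\not\equiv0$ for every resonant index $(k,l)$.
\end{description}
The denominators in \eqref{Z}--\eqref{B} are products of divisors $\Delta_{k,l}$ with $|k|+|l|\le p+1$ odd. They do not vanish under (N2), nor when $p=2$, by \eqref{three} below.

\begin{proposition}\label{crit1}
If {\rm(N1)--(N4)} hold, then $\cI$ is a KAM set.
\end{proposition}

\begin{proposition}\label{crit2}
If $p\le3$ and {\rm(N3), (N4)} hold, then $\cI$ is a KAM set.
\end{proposition}

Both proofs start from the following normal form. We write $\zeta_i:=u_{\jj_i}\bar u_{\jj_i}$, and $z_a:=u_a$ for $a\notin\cI$.

\begin{lemma}[Birkhoff normal form]\label{bnf}
Under {\rm(N1), (N2)} there is a composition $\Gamma$ of Hamiltonian flows, analytic near $0\in E$ and tangent to the identity, such that
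$$
H\circ\Gamma=\Lambda+h(\zeta)+\sum_ab_a(\zeta)z_a\bar z_a+Q+H_{>M}.
$$
Here $h=Z+O(|\zeta|^{d+1})$ and $b_a=B_a+O(|\zeta|^d)$ are polynomials of degree $\le M$ with uniformly bounded coefficients. The polynomial $Q$ has a bounded vector field and is at least cubic in $w$, and $X_{H_{>M}}$ vanishes to order $M$. If $p\le3$, the same holds with $4$ in place of $M$, without any assumption, and $Q$ is a quartic form in $w$ alone.
\end{lemma}

\begin{proof}
For fixed $k$, all but finitely many $l$ with $(k,l)\in\bI$ have the form $\pm(e_a+e_b)$ or $e_a-e_b$ with large $a,b$. In the first case $|\Delta_{k,l}|\to\infty$. In the second case $k\ne0$ and $\Delta_{k,l}\to k\cdot\bar\om\mp k\cdot\jj$. So, under (N1),
\begin{equation}\label{gap}
\text{for each $k$, all but finitely many $\Delta_{k,l}$ are bounded away from zero.}
\end{equation}
By (N2), the usual Birkhoff steps remove all the monomials of order $\le M$ with at most two normal variables, except the products of actions. The generating functions have bounded vector fields by section \ref{s2}.

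Now let $p\le3$. We have
\begin{equation}\label{cosh}
\sfc(a,b):=\frac{2(\la_a\la_b-ab)}\mm=\frac{2(a^2+b^2+\mm)}{\la_a\la_b+ab}\ge\max\Big\{2,\frac{\la_a}{\la_b},\frac{\la_b}{\la_a}\Big\}.
\end{equation}
Since $(\la_a+\la_b)^2-\la_{a+b}^2=\mm(1+\sfc(a,b))$, it follows that
\begin{equation}\label{three}
\la_a+\la_b-\la_{a+b}\ge\frac{\mm}{4\min\{\la_a,\la_b,\la_{a+b}\}}
\end{equation}
(this is trivial if the minimum is $\la_{a+b}$). For three sites with zero momentum, $\langle j_1\rangle\min_i\langle j_i\rangle\le C\langle j_2\rangle\langle j_3\rangle$. So a generating function with bounded vector field removes all the cubic terms. Next, by \cite[Lemmata 7.2 and 7.3]{BBP}, the divisors are bounded away from zero for the quartic monomials of zero momentum which contain a tangential variable and are not products of actions. We remove these monomials too.

It remains to identify the leading terms. Brackets create only terms of order $\ge2p$. Below this order the action terms are thus the averages of the terms of $\int F(v)$, which settles the case $d<p$. Let $d=p$. Split the term $H_{p+1}$ of order $p+1$ as $H'+H''$, where $H'$ is the part removed, and let $\chi',\chi''$ solve formally $\{\chi',\Lambda\}=H'$, $\{\chi'',\Lambda\}=H''$. The new terms of order $2p$ are $\frac12\{H',\chi'\}+\{H'',\chi'\}$.

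A product of actions arises only from two monomials with opposite divisors. So it has the same coefficient in $\{H'',\chi'\}$ and in $\{H',\chi''\}$. The monomials of $\{H'',\chi''\}$ contain at least four normal variables. Hence we may compute the terms we need from $\frac12\{H_{p+1},\chi\}$, where $\chi=\chi'+\chi''$. On the torus $u_{\jj_i}=\sqrt{\xi_i}e^{\ii\theta_i}$, $w=0$, the $u_j$-component of $X_\chi$ is
$$
\frac{f_p}{\sqrt2}\sum_{k\cdot\jj=j}\frac{c_p(k)e^{\ii k\cdot\theta}}{k\cdot\bar\om-\la_j}.
$$
The average of $\frac12dH_{p+1}[X_\chi]$ is therefore $\frac12f_p^2\sum_kc_p(k)^2/(k\cdot\bar\om-\la_{k\cdot\jj})$. Symmetrizing in $k$ gives \eqref{Z}. The same computation on $\cI\cup\{a\}$, to first order in $\xi_a$, gives $B_a$.
\end{proof}

\subsection{Action--angle variables: proof of Proposition \ref{crit1}}

Take $\xi^0\in(0,1)^n$ at which none of the countably many polynomials in (N3), (N4) vanishes. It suffices to find tori for a proportion $1-o(1)$ of the points of some small cube $\Xi$ centred at $\xi^0$. Indeed, finitely many such cubes cover $(0,1)^n$ up to an arbitrarily small measure, and a diagonal argument then gives $\mathcal C_\e$. The same reduction applies to Proposition \ref{crit2}.

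We rescale by $\e$ and put $u_{\jj_i}=\sqrt{\xi_i+I_i}\,e^{\ii\theta_i}$. By Lemma \ref{bnf}, the Hamiltonian becomes $\om\cdot I+\sum\Om_az_a\bar z_a+P$, where
$$
\om=\bar\om+\e^{2d-2}\big(\nabla Z(\xi)+O(\e^2)\big),\quad\Om_a=\la_a+\e^{2d-2}\big(B_a(\xi)+O(\e^2)\big),\quad|X_P|_{1,r}\le C(r+\e^{M-1}r^{-2})
$$
in a complex neighbourhood of $\xi^0$. Since $\det Z''(\xi^0)\ne0$, we may take $\om$ as parameter. The $\Om_a$ then have a common Lipschitz constant $\mu$, independent of $\e$. By \eqref{gap} and the choice of $\xi^0$, all the divisors with $|k|\le4\mu$ have modulus $\ge C^{-1}\e^{2d-2}$ on a small enough cube $\Xi$.

Thus (A1)--(A3) hold with $\pi_a=a$ and $K:=\e^{-(2d-2)(n+1)}$. For $r:=\e^{(M-1)/3}$ the perturbation is smaller than $K^{-\tau_*}$. The image of $\Xi$ has measure of order $\e^{(2d-2)n}$, which is much larger than $K^{-1}$. So Theorem \ref{kam} proves the proposition. \qed

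\subsection{Resonant clusters: proof of Proposition \ref{crit2}}\label{low}

Now $d=2$, $\om=\bar\om+\e^2\nabla Z(\xi)$ and $\Om_a=\la_a+\e^2B_a(\xi)$. The $\Om_a$ are affine in $\om$, with bounded gradients. By Lemma \ref{bnf}, on a fixed domain the Hamiltonian in action--angle variables is
$$
\mathcal N+\e^2Q_4+\e^3H_5+O(\e^4),\qquad\mathcal N=\om\cdot I+\sum\Om_az_a\bar z_a,
$$
where $Q_4$ has degree $4$ and $H_5$ comes from the terms of order five in $(u,\bar u)$. The part $H_5^{\le1}$ of degree $\le1$ is a finite sum of monomials with $|k|+|l|$ odd. By (N4), their divisors have modulus $\ge C^{-1}\e^2$ near $\xi^0$. Hence $\e^3H_5^{\le1}$ is removed by the flow of some $\chi=O(\e)$. The new perturbation is
$$
P=\e^2Q_4+\e^2\{Q_4,\chi\}+\e^3(H_5-H_5^{\le1})+O(\e^4).
$$
Its second and third terms have degree $\ge2$. Therefore
\begin{equation}\label{e3}
|X_P|_{1/2,\sqrt\e}\le C\e^3 .
\end{equation}

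By \eqref{B}, the coefficients of $B_a$ are analytic functions of $1/a$ near $a=+\infty$, and likewise near $a=-\infty$. So $e(a):=\Om_a-|a|$ extends to large real $a$, and
\begin{equation}\label{convex}
|e'(a)|\le Ca^{-2},\qquad e''(a)\asymp|a|^{-3}.
\end{equation}
Put $L:=\e^{-1/(200n)}$ and $K_\flat:=\log^2\e$. We call $(k,l)\in\bI$ {\em small} at $\om$ if $|k|\le L^7$ and $|k\cdot\om+l\cdot\Om|\le\e^3L$. We call $\om$ {\em good} if
\begin{equation}\label{good}
|k\cdot(\om\pm\jj)|\ge\e^2L^{-1}|k|^{-n}\qquad\text{for all }k\ne0
\end{equation}
and every small index involves a site with $|a|>2\e^{-3/4}$.

The good frequencies have relative measure $1-o(1)$. Indeed, \eqref{good} costs $O(L^{-1})$. For the second condition, every index satisfies one of two alternatives: either its divisor has an $\om$-gradient of norm $\ge C^{-1}$, or $|k|\le C$ and $|\Delta_{k,l}|\ge C^{-1}$. This is clear for large $k$. For fixed $k$ and large sites it holds because $|\Delta_{k,\pm(e_a+e_b)}|\to\infty$, while $B_a-B_b\to0$ when $l=e_a-e_b$. For the finitely many remaining indices it is (N4). Thus each of the $O(L^{7n}\e^{-3/4})$ indices concerned costs $O(\e L)$, and the total is $o(1)$.

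At a good $\om$, conservation of momentum shows that every small index has the form $(k,e_a-e_b)$, with $b=a+k\cdot\jj$ and $|a|,|b|>\e^{-3/4}$. We regard it as an {\em edge} from $a$ to $b$ with label $k$. A {\em cluster} is a connected component of this graph which contains an edge with $|k|\le K_\flat$.

\begin{lemma}[Clusters]\label{cluster}
Let $\om$ be good. Each cluster lies in $|a|\le2L/\e$. It has a site $a_0$ and vectors $\kappa_a\in\Z^n$ such that $a=a_0+\kappa_a\cdot\jj$, $|\kappa_a|\le L^6$, and every edge from $a$ to $b$ in the cluster has label $\kappa_b-\kappa_a$.
\end{lemma}

\begin{proof}
Take an edge starting at $a_0$ with label $t_1k^0$, where $k^0$ is primitive and $|t_1k^0|\le K_\flat$. Then $h:=k^0\cdot\jj\ne0$. By symmetry we may assume $a_0>0$. Put $\varpi:=\om-\jj$ and, for $|\kappa|\le2L^7$,
$$
\mathcal E(\kappa):=e(a_0+\kappa\cdot\jj)-e(a_0)-\kappa\cdot\varpi=(\kappa\cdot\jj)e'(a_0)-\kappa\cdot\varpi+O(L^{14}\e^{9/4}).
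$$
An edge with label $k$ starting at $a_0+\kappa\cdot\jj$ has the divisor $\mathcal E(\kappa)-\mathcal E(\kappa+k)$. In particular $|\mathcal E(t_1k^0)|\le\e^3L$. By \eqref{convex} and \eqref{good}, this gives $a_0\le L/\e$. We claim that
\begin{equation}\label{line}
\kappa\in\Z^n,\quad|\mathcal E(\kappa)|\le L^{14}\e^{9/4}\quad\Longrightarrow\quad\kappa\in\Z k^0 .
\end{equation}
Indeed, $k':=h\kappa-(\kappa\cdot\jj)k^0$ satisfies $|k'|\le L^8$, and eliminating $e'(a_0)$ we get $|k'\cdot\varpi|\le L^{22}\e^{9/4}$. This is less than $\e^2L^{-1-8n}$, so $k'=0$ by \eqref{good}.

Let $\psi(t):=\mathcal E(tk^0)$ and $\gamma:=h^2a_0^{-3}\in[\e^3L^{-3},\e^{9/4}L]$. Then $\psi''\asymp\gamma$, $\psi(0)=0$ and $|\psi(t_1)|\le\gamma L^4$, whence $|\psi'(0)|\le2\gamma L^4$. For $|t|\ge L^5$ we therefore have $\psi(t)\asymp\gamma t^2$ and $|\psi'(t)|\asymp\gamma|t|\gg\e^3L$.

Let $E_0:=\max_{|t|\le L^5}\psi\le C\gamma L^{10}$. At most two integers $t$ satisfy $E_0<\psi(t)\le E_0+3\e^3L$. So there is $E_1\in[E_0,E_0+2\e^3L]$ such that no integer satisfies $E_1<\psi(t)\le E_1+\e^3L$. The integers with $\psi(t)\le E_1$ satisfy $|t|\le CL^5$ and $|\psi(t)|\le CL^{11}\e^{9/4}$.

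Consider an edge starting at $a_0+th$, for such a $t$. By \eqref{line} its label has the form $(t'-t)k^0$, and by the choice of $E_1$ we have again $\psi(t')\le E_1$. So the whole cluster consists of such sites, and we put $\kappa_{a_0+th}:=tk^0$.
\end{proof}

\noindent{\sc Averaging.} Put $K:=\e^{-4n-1}$. Divide the frequency region into cubes $\mathcal Q$ of radius $\e^3L^{1/2}$, and consider one whose double $2\mathcal Q$ contains a good point. We work on the complex polydisc with the same centre and four times the radius. We {\em retain} the index $0$, and the indices with $|k|\le K_\flat$ whose divisor has modulus $\le\e^3L/2$ at the centre. The retained nonzero indices are small on all of $2\mathcal Q$. So they are edges of clusters at each of its good points. The other divisors with $|k|\le K_\flat$ have modulus $\ge\e^3L/4$ on the polydisc.

Starting from \eqref{e3} and $R=0$, we apply Lemma \ref{step} repeatedly, with $\mathcal N$ fixed, cut-off $K_\flat$, $\eta=L^{-1/3}$ and a small constant $\sigma$. Each time, $\hat R$ consists of the retained monomials and is added to $R$. It has degree $2$, so its norm does not depend on $r$. By \eqref{mult} we can take $\rho=K_\flat^c\e^3$ and $\vartheta=K_\flat^c\delta/(\e^3L)$. By \eqref{new}, each step then divides $\delta$ by at least $L^{1/4}$. After a number of steps independent of $\e$, we reach
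$$
\om'\cdot I+\sum\Om_az_a\bar z_a+R'+P',\qquad|X_{P'}|_{1/4,r}\le K^{-\tau_*-1},\qquad|\om'-\om|,\ |X_{R'}|_{1/4,r}\le C\e^3L^{1/4}.
$$
Here $r$ is a power of $\e$, and $R'$ consists of retained monomials $e^{\ii k\cdot\theta}z_a\bar z_b$. By Cauchy's estimate, $\om\mapsto\om'$ has differential ${\rm Id}+O(L^{-1/4})$. It maps $\mathcal Q$ into $2\mathcal Q$, and its inverse is defined on the polydisc of triple radius. We take $\om'$ as parameter and absorb $\Om_a(\om)-\Om_a(\om')$ into $R'$, which keeps the same bound.

\smallskip
\noindent{\sc Rotation.} Let $\om^1\in2\mathcal Q$ be good, and let $\cO$ be the cube of radius $\e^4$ around it. Take the vectors $\kappa_a$ of Lemma \ref{cluster} at $\om^1$, with $\kappa_a:=0$ outside the clusters. We make the symplectic substitution
$$
z_a\to e^{\ii\kappa_a\cdot\theta}z_a,\qquad\bar z_a\to e^{-\ii\kappa_a\cdot\theta}\bar z_a,\qquad I\to I-\sum\kappa_az_a\bar z_a .
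$$
It maps $D(L^{-7},L^{-4}r)$ into $D(1/4,r)$ and enlarges $|X_{P'}|$ by a factor less than $K$. The new labels are $\pi_a=a-\kappa_a\cdot\jj$, so the blocks are the clusters and the remaining single sites. By Lemma \ref{cluster}, $R'$ becomes independent of $\theta$. We obtain (A1) with
$$
A={\rm diag}(\Om_a-\kappa_a\cdot\om')+O(\e^3L^{1/4}).
$$
By Cauchy's estimate we may take $\mu_a=CL^6$ in the clusters and $\mu_a=C$ elsewhere.

To check (A2), let $(k',l)\in\bI_\pi$ with $|k'|\le2\sum|l_a|\mu_a$. By Weyl's inequality, after relabelling the eigenvalues within each block, its divisor on $\cO$ equals
$$
k\cdot\om^1+l\cdot\Om(\om^1)+O(\e^3L^{1/4}),\qquad k:=k'-\sum l_a\kappa_a,\qquad(k,l)\in\bI .
$$
We have $|k|\le CL^6$, and $|k|\le C$ if no cluster is involved. If $(k,l)$ were small at $\om^1$, it would therefore be an edge of a cluster. By Lemma \ref{cluster} this gives $k'=0$ and $\sum l_a=0$, which is excluded in $\bI_\pi$. So the divisor has modulus $\ge\e^3L/2$.

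Finally (A3) holds, because all the flows used have differential ${\rm Id}+o(1)$ and the rotation does not involve the sites $|a|>K$. Theorem \ref{kam} provides tori for all but a proportion $O(\e)$ of $\cO$.

We cover the good points of $2\mathcal Q$ by such cubes $\cO$, with bounded overlap. The measure lost in $\mathcal Q$ is then at most $C\e|\mathcal Q|$, plus $C$ times the measure of the points of $2\mathcal Q$ which are not good. This bound is trivial if $2\mathcal Q$ has no good point. Summing over $\mathcal Q$ proves the proposition. \qed

\subsection{Proof of Theorem \ref{main}}

Let $\gamma_q(r)$ be the Fourier coefficients of $(\sqrt2\cos\theta)^q$, and let $\mathsf A_q(\xi):=\int|\sum_i\sqrt{\xi_i}e^{\ii\theta_i}|^{2q}$. The twist of $\mathsf A_q$ is known from the Schr\"odinger equation \cite{PP}. A short proof is included in the Appendix.

\begin{lemma}\label{Aq}
For $q\ge2$ one has $\det\mathsf A_q''(e_1)\ne0$. For every function $g$,
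$$
\sum_kg(k_1+\dots+k_n)\,c_q(k)^2=\mathsf A_q(\xi)\sum_rg(r)\gamma_q(r)^2 .
$$
\end{lemma}

In particular, if $\beta=0$ then $Z$ is a nonzero multiple of $\mathsf A_d$, and (N3) holds.

\smallskip
\noindent{\sc Proof of} (iii). Here $Z$ is a nonzero multiple of $\mathsf A_2=2(\sum\xi_i)^2-\sum\xi_i^2$. Suppose $k\cdot\nabla Z+l\cdot B\equiv0$. Then all the $k_i$ equal $\kappa:=2(\sum k_i+\sum l_a)$, so $(2n-1)\kappa=-2\sum l_a$. For $n\ge2$ this forces $k=0$ and $\sum l_a=0$, which is excluded in $\bI$. So (N4) holds and Proposition \ref{crit2} applies.

\smallskip
\noindent{\sc Proof of} (ii). The numbers and coefficients in (N1)--(N4) are meromorphic functions of $\mm\in(0,\infty)$, algebraic over the field generated by $\mm$ and the $f_q$. If such a function is not identically zero, it does not vanish at a transcendental mass. So we only have to exclude identities in $\mm$.

The functions $1,\la_0,\la_1,\dots$ are linearly independent, since the $\la_j$ have distinct branch points. For distinct $|\jj_i|$ this gives (N1). Next suppose $\Delta_{k,l}\equiv0$, and write $(k,l)$ as a sequence $(n_j)_{j\in\Z}$. Then $n_{-j}=-n_j$. At most one of $\pm j$ is tangential, so $\sum_{j>0}|n_j|\le2$. Together with $\sum_{j>0}jn_j=0$, this gives $(k,l)=0$. Thus there are no resonances, and (N2), (N4) hold.

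As $\mm\to\infty$ we have $\sqrt\mm\,G_k\to1/(1-r^2)$ whenever $r=\sum k_i$ is even. For even $p$,
$$
\sum_r\frac{\gamma_p(r)^2}{1-r^2}>0,
$$
because $\gamma_p(r)\le\gamma_p(0)$, the sum is finite, and $\sum_{r\ne0\text{ even}}(r^2-1)^{-1}=1$. By Lemma \ref{Aq}, for any finite set of sites, either $Z$ or $\sqrt\mm Z$ tends to a nonzero multiple of $\mathsf A_d$. This gives (N3), and Proposition \ref{crit1} proves the first assertion.

Let $p=2$ and $n\ge2$. The same limit for $\cI\cup{\rm supp}\,l$, combined with the proof of (iii), gives (N4) for every $\cI$. We conclude by Proposition \ref{crit2}.

\smallskip
\noindent{\sc Proof of} (i). Fix $\mm>0$ and let $\mathbb K:=\Q(\mm)$. From now on constants do not depend on $\jj$, and ``typical'' means outside a set of density zero.

\begin{lemma}\label{squares}
Let $D_0\ne0$ be an integer. For typical $j\in\Z$, the number $D_0(j^2+\mm)$ is not a square in $\mathbb K$. For typical $(j,j')\in\Z^2$, neither is $(j^2+\mm)(j'^2+\mm)$.
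\end{lemma}

The proof is in the Appendix. By this lemma we may assume that no ratio of two of the numbers $1,\la_{\jj_1},\dots,\la_{\jj_n}$ lies in $\mathbb K$. By Kummer theory, square roots of elements of $\mathbb K$ with pairwise ratios outside $\mathbb K$ are linearly independent over $\mathbb K$. This gives (N1).

\begin{lemma}[Resonances]\label{res}
For such $\jj$, up to sign and renumbering, every resonant index has one of the forms
\begin{itemize}
\item[\rm(R1)] $k=\kappa e_1$ with $\kappa\ge3$, $l=-e_a-e_b$, $(a-b)^2=(\kappa^2-4)\la_{\jj_1}^2$ and $\sfc(a,\jj_1)=\sfc(b,\jj_1)=\kappa$;
\item[\rm(R2)] $k=k_1e_1+k_2e_2$ with $|k_1|\ge2$, $l=\pm e_a\pm e_b$, $\la_a=|k_1|\la_{\jj_1}$ and $\la_b=|k_2|\la_{\jj_2}$.
\end{itemize}
For each $K$, a typical $\jj$ has no resonant index with $|k|\le K$.
\end{lemma}

\begin{proof}
Each $i$ with $k_i\ne0$ needs its own normal frequency in $\mathbb K\la_{\jj_i}$, so $k$ has one or two nonzero entries. With two entries we get (R2), unless $|k_1|=|k_2|=1$. In that case $a=-\jj_1$ and $b=-\jj_2$, and conservation of momentum gives $|\jj_1|=|\jj_2|$, which is excluded.

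Let $k=\kappa e_1$ with $\kappa>0$, and $j:=\jj_1$. The vectors $\mathsf p_a:=(\la_a,a)$ have Minkowski products $\mathsf p_a\cdot\mathsf p_b=\mm\sfc(a,b)/2$, and the resonance reads $\kappa\mathsf p_j+\sum l_a\mathsf p_a=0$. Taking squares, $|l|=1$ would give $a=j$, and $l=e_a-e_b$ would give $\kappa^2=2-\sfc(a,b)\le0$. So $\kappa\mathsf p_j=\mathsf p_a+\mathsf p_b$. Squaring $\kappa\mathsf p_j-\mathsf p_a$ gives $\sfc(a,j)=\kappa$, and likewise for $b$. Hence $\mathsf p_a-\mathsf p_b$ is orthogonal to $\mathsf p_j$. It thus equals $t(j,\la_j)$, and taking squares $t^2=\kappa^2-4$. The value $\kappa=2$ would give $a=b=j$. This proves (R1).

For fixed $k$, case (R1) is not typical by Lemma \ref{squares}. In case (R2) we have $a^2-(k_1\jj_1)^2=\mm(k_1^2-1)>0$, which bounds $|\jj_1|$.
\end{proof}

So (N2) is typical. For $\jj$ satisfying the conditions imposed so far, let $k_*(\jj)$ be the supremum of $|k|$ over the indices which violate (N4). Put $k_*:=0$ if there are none, and also for all other $\jj$. To prove that (N4) is typical, it is enough to show that
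\begin{equation}\label{tight}
\limsup_{N\to\infty}k_*(\lfloor Nx\rfloor)<\infty\qquad\text{for almost every }x\in[-1,1]^n .
\end{equation}
Indeed, by Fatou's lemma the upper density of $\{k_*>K\}$ then tends to $0$ as $K\to\infty$, while $\{0<k_*\le K\}$ has density zero by Lemma \ref{res}.

If $\beta=0$, then $Z$ and $B_a$ do not depend on the sites, (N3) holds, and the $\partial_iZ$ are linearly independent. So $k_*$ is bounded and we are done.

Let $\beta\ne0$, so that $d=p$ is even. We evaluate \eqref{Z}--\eqref{B} at $\xi=e_i$, where only $k=re_i$ contributes. For even $r$ put
$$
w_r:=\frac{\beta|r|\gamma_p(r)^2}{\mm(r^2-1)}\ge0,\qquad\alpha_1:=\frac p2\sum_rw_r>0,\qquad\alpha_2:=\frac14\sum_r(p^2-r^2)w_r\ge0 .
$$
We have $G_{re_i}=\la_{r\jj_i}/(\mm(1-r^2))$ and $4\binom p2\gamma_{p-2}(r)=(p^2-r^2)\gamma_p(r)$. Therefore
\begin{align}
\partial_iZ(e_i)&=pZ(e_i)=\alpha_1|\jj_i|+O(1),\label{Zi}\\
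B_a(e_i)&=\alpha_2|\jj_i|+O(1)+\frac{\beta p^2}{2\mm}\sum_{r\text{ odd},\,|r|<p}\frac{\la_{a+r\jj_i}\,\gamma_{p-1}(r)^2}{r\,(r+\sfc(a,\jj_i))}.\label{Bi}
\end{align}
For $h\ne i$, the derivative $\partial_hZ(e_i)$ is given by \eqref{Bi} with $a=\jj_h$.

Note that $\alpha_1\ne\alpha_2$. For $p=2$ we have $\alpha_2=0$. For $p\ge4$, the only negative terms of $4(\alpha_2-\alpha_1)=\sum(p^2-2p-r^2)w_r$ are $-2pw_{\pm p}$. They are outweighed by $(2p-4)w_{\pm(p-2)}$, because $w_{p-2}\ge p^2w_p$.

{\em Condition} (N3). As a function of $\jj\in\R^n$, $\det Z''(e_1)$ is a quotient of real analytic algebraic functions. At $\jj=(t,\dots,t)$ the denominators do not vanish and $G_k$ depends only on $\sum k_i$. There $Z=Z(e_1)\mathsf A_p$ by Lemma \ref{Aq}, and $Z(e_1)\ne0$ for large $t$ by \eqref{Zi}. So the determinant is not identically zero. Its zeros lie on a proper algebraic hypersurface, whose integer points have density zero.

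{\em Condition} (N4). Let $\jj=\lfloor Nx\rfloor$, where all the ratios $x_h/x_i$, $h\neq i$, are transcendental. If $a,j$ tend to infinity and $a/j\to t\ne0$, then $\sfc(a,j)$ tends to $t+1/t$ for $t>0$, and to infinity for $t<0$. Hence, with $t:=x_2/x_1$,
$$
\Big(\frac{\partial_hZ(e_i)}{|\jj_i|}\Big)_{i,h=1,2}\longrightarrow\begin{pmatrix}\alpha_1&b(t)\\ b(1/t)&\alpha_1\end{pmatrix},
$$
where $b(t)=\alpha_2$ for $t<0$, and
$$
b(t)=\alpha_2+\frac{\beta p^2}{2\mm}\sum_{r\text{ odd},\,|r|<p}\frac{t\,|t+r|\,\gamma_{p-1}(r)^2}{r\,(t^2+rt+1)}\qquad\text{for }t>0.
$$
For $t<0$ the limit is invertible. The half-line $t>0$ splits into finitely many intervals on which $b(t)$ and $b(1/t)$ are rational functions. Because of the term $r=1$, both have a pole at $e^{2\pi\ii/3}$. So $\alpha_1^2-b(t)b(1/t)$ has finitely many zeros. For almost every $x$ the limit is thus invertible, for every pair of sites.

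Now take a resonant index which violates (N4). We claim that $B_a(e_i),B_b(e_i)=O(N)$ whenever $k_i\ne0$, uniformly in the index, except possibly in case (R1) with $\kappa<p$. By \eqref{cosh} we have $\la_{a+r\jj_i}\le(\sfc(a,\jj_i)+|r|)\la_{\jj_i}$. In view of \eqref{Bi}, it is enough that $\sfc(a,\jj_i)$ stay away from $1,3,\dots,p-1$, and likewise for $b$.

In case (R1) this number is $\kappa\ge p$. In case (R2), by \eqref{cosh}, it is at least $p$ unless $|k_1|\le C(x)$. For each of these finitely many $k_1$, its only possible limits are $\infty$ and $t+1/t$ with $t=|k_1x_1/x_i|$. This $t$ is a positive integer or is transcendental, so $t+1/t$ is not an odd integer. The same argument with $k_2$ applies to $b$, and the claim follows.

Finally we evaluate $k\cdot\nabla Z+l\cdot B\equiv0$ at the one or two points $e_i$ with $k_i\ne0$, and divide by $|\jj_i|$. We obtain a linear system for $k$, with a bounded right-hand side and a matrix that has an invertible limit. Hence $|k|\le C(x)$ for large $N$, which is \eqref{tight}. Proposition \ref{crit1} completes the proof of Theorem \ref{main}. \qed

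\subsection{Proof of Theorem \ref{sharp}}

\begin{lemma}\label{obstr}
Suppose that $k\cdot\bar\om=\la_{k\cdot\jj}$ for some $k$ with $1<|k|\le p$ and $|k|\equiv p\pmod 2$. Then there is no sequence of solutions \eqref{sol} with $\e\to0$, rationally independent frequencies, and $\xi$ in a compact subset of $(0,1)^n$.
\end{lemma}

\begin{proof}
The function $v=Dy$ solves $v_{tt}+D^2v+Df(v)=0$. So, for every $k'\in\Z^n$,
$$
\big((k'\cdot\om)^2-\la_{k'\cdot\jj}^2\big)\hat V(k')=\la_{k'\cdot\jj}\,\widehat{f(V)}(k')=\e^p\la_{k'\cdot\jj}\big(f_pc_p(k')+o(1)\big).
$$
For $k'=e_i$ we have $|\hat V(k')|\asymp\e$, whence $\om-\bar\om=O(\e^{p-1})$. For $k'=k$ we have $\hat V(k)=o(\e)$, so the left-hand side is $o(\e^p)$. But $c_p(k)$ is bounded away from zero, a contradiction.
\end{proof}

For odd $p\ge5$ the lemma applies to $\jj=(1,-1,2)$ and $k=(-2,2,1)$, whatever the mass.

Now let $p\ge4$ and $\mm_0>0$. For a large integer $j$ put $J:=(p-3)j(j+2)$ and $S:=(p-3)J+1$, and take
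$$
\jj=(j,\,j+1,\,J,\,R),\qquad k=(-1,\,1,\,p-3,\,1),\qquad\text{so that}\quad|k|=p,\quad k\cdot\jj=R+S .
$$
For $\mm$ near $\mm_0$ we have $(\la_a-a)/\mm=\frac1{2a}-\frac\mm{8a^3}+O(a^{-5})$. Hence, for $R\ge j^2$,
$$
\frac{k\cdot\bar\om-\la_{k\cdot\jj}}\mm=\frac S{2R(R+S)}-\frac1{2j(j+1)(j+2)}+\frac{3\mm}{8j^4}+O(j^{-5}).
$$
The first term on the right decreases in $R$. It has order $j^{-3}$ when $R\asymp j^{5/2}$, and there its increments are $O(j^{-11/2})$. So we can choose an integer $R\asymp j^{5/2}$ for which the right-hand side equals $\frac38(\mm-\mm_0)j^{-4}+O(j^{-5})$. It then vanishes at some $\mm=\mm_0+O(1/j)$, where Lemma \ref{obstr} applies. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Aq}]
We have $\mathsf A_q=\sum_{|\alpha|=q}(q!/\alpha!)^2\xi^\alpha$. For distinct $i,h\ge2$, the entries of its Hessian at $e_1$ are
$$
\partial_1^2\mathsf A_q=q(q-1),\qquad\partial_1\partial_i\mathsf A_q=q^2(q-1),\qquad\partial_i\partial_h\mathsf A_q=2\partial_i^2\mathsf A_q=q^2(q-1)^2 .
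$$
The Schur complement of the first entry is $-q^2(q-1)\big(\mathbf 1\mathbf 1^T+\frac{q-1}2{\rm Id}\big)$, where $\mathbf 1=(1,\dots,1)^T$. It is negative definite.

Next let $U:=\sum\sqrt{\xi_i}e^{\ii\theta_i}$. The part of $V_\xi^q=2^{-q/2}(U+\bar U)^q$ with $\sum k_i=r$ is $\gamma_q(r)U^{(q+r)/2}\bar U^{(q-r)/2}$. Parseval's identity gives the second assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{squares}]
If $\mm$ is transcendental, the $j^2+\mm$ are irreducible polynomials in $\mm$, and squares occur only for $|j|=|j'|$.

Let $\mm$ be algebraic. Its minimal polynomial has a simple nonzero root modulo infinitely many primes $\ell$. For these primes Hensel's lemma embeds $\mathbb K$ in $\Q_\ell$, with $\mm$ a unit. The Legendre symbols of $j^2+\mm$, for $j$ modulo $\ell$, have sum $-1$, and at most two of them vanish. So each of the values $\pm1$ is taken $\ell/2+O(1)$ times. A square of $\mathbb K$ cannot have symbol $-1$. Thus, for each large $\ell$, squares are confined to at most two thirds of the residue classes of $j$, or of $(j,j')$. We conclude by the Chinese remainder theorem, using arbitrarily many primes.
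\end{proof}

\end{document}
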